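\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\td}{\operatorname{td}}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Certifying Genetic Programming Models from a Single Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Genetic Programming (GP) fits an arithmetic formula to part of a time series and then applies it to the rest. We determine how long the fitted part must be when the series comes from almost any orbit of a rational map. For formulas of size $s$ with $k$ freely adjustable constants, a fit to $k^{O(1)}\log s$ consecutive values, up to a constant factor, forces the formula to be exact, provided the system has no factor of zero algebraic entropy. If an observable system has such a factor, a power of $s$ is needed even for $k=1$. When one dynamical degree dominates, $O(k\log s)$ values suffice, and this order is optimal for $k\le s^{1-\epsilon}$. The second bound applies to the Logistic and H\'enon maps, and the first to the discretized R\"ossler system.
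\end{abstract}

\maketitle

\section{Introduction}

Recovering a law of motion from a measured time series is a basic task in many sciences. Methods for it include local models and neural networks \cite{Kantz}, sparse and rational regression \cite{Brunton}, \cite{Shaa}, and Genetic Programming (GP) \cite{Szpiro}. Ahalpara and Parikh \cite{AP} used GP to fit rational delay maps to 500 values of several series. Their main finding, which is numerical, is that these maps also describe the values that were not fitted. In this note we prove when, and after how many values, this must happen for a noise-free series. The setting and the two main theorems are given in Sec.~II.

Several guarantees are already known. There are statistical generalization bounds for GP trees \cite{Nomura}. A model with $k$ parameters is determined by $2k+1$ independent experiments \cite{Sontag}, or by $k+1$ for generic parameters in the algebraic case \cite{OPPS}. Successive values of one orbit, however, are not independent experiments. For a single trajectory, Shumaylov et al.\ \cite{Shumaylov} characterize uniqueness when the whole trajectory is known, and prove stability in linear model spaces. Boull\'e et al.\ \cite{Boulle} and Tahmasebi and Weber \cite{TW} treat models that are linear in a dictionary of functions. For a system of dimension $n$, the dictionary of monomials that covers all formulas of size $s$ has order $s^n$ terms or more, and needs as many data.

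We replace this power of $s$ by $\log s$, for formulas that are nonlinear in their constants, and we find exactly the observable systems for which this is possible. For a large class of systems we also obtain the optimal order $k\log s$. Thus a single orbit is worse than independent experiments by an unavoidable logarithm. To our knowledge these results are new.

The hypotheses are first checked for the two computer generated systems of \cite{AP} (Sec.~III). We next turn to general systems. Wrong formulas with long fits are constructed in Sec.~IV~A. The upper bounds are reduced to a count of functions in Sec.~IV~B, and the count is carried out in Secs.~IV~C and D. Approximate fits are treated in Sec.~IV~E. Sec.~V discusses the scope of the results, and the Appendix proves the algebraic theorem used in Sec.~IV~D.

\section{Genetic Programming models and length of fit}

Let $F$ be a rational map of $n$ variables with real coefficients. We assume that $F$ is dominant, i.e.\ its Jacobian is not identically zero. The degree of a rational map or function is the largest degree of its numerators and common denominator in lowest terms. We write $\nu$ for the degree of $F$. The series is
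\begin{equation}
X_t=h(x_t),\qquad x_{t+1}=F(x_t),
\end{equation}
where $h$ is a real rational function.

Fix a countable algebraically closed field $\K\subset\C$ that is stable under conjugation and contains the coefficients of $F$ and $h$. A state is \emph{generic} if its coordinates are algebraically independent over $\K$. Lebesgue almost every real state is generic, and $F$ maps generic states to generic states.

As in \cite{AP}, the number of lags $d$ and the delay $\tau$ are fixed, and a model has the form
\begin{equation}
X_t=f(X_{t-\tau},X_{t-2\tau},\dots,X_{t-d\tau};\theta).
\label{eq:model}
\end{equation}
The \emph{formula} $f$ is a binary tree with operators $+,-,\times,\div$. Each leaf is a lagged variable, a fixed real number from $\K$, or one of the adjustable constants $\theta_1,\dots,\theta_k$. These constants may take any real values and may occur repeatedly. The \emph{size} $s$ is the number of leaves. We take $1\le k\le s$ and $s\ge2$.

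For given $\theta$, the formula \emph{fits} $X_t$ if it returns $X_t$ without a division by zero. It is \emph{exact} if Eq.~(\ref{eq:model}) is an identity between rational functions of $x_{t-d\tau}$. An exact formula reproduces every value of every orbit, both in one-step and in iterated prediction, wherever it is defined. The quantity we study is
\begin{quote}
$N(k,s)$, the least $N$ such that on every generic orbit, every formula of size at most $s$ with at most $k$ constants that fits $N$ consecutive values is exact.
\end{quote}
Both the tree and $\theta$ may be chosen after seeing the data, so a bound on $N(k,s)$ applies to any search procedure. For the lower bounds only, we assume that the series is \emph{observable}. This means that on generic orbits the coordinates of $x_{t-d\tau}$ are given by formulas in the $d$ lagged variables, without adjustable constants.

The answer depends on the dynamical degrees of $F$ \cite{RS}, \cite{DS}. For $0\le p\le n$, let $\deg_pF$ be the number of complex $x$ that satisfy $n-p$ general affine equations while $F(x)$ satisfies $p$ others. These numbers are submultiplicative under composition, and
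\begin{equation}
\lambda_p=\lim_m(\deg_pF^m)^{1/m}=\inf_m(\deg_pF^m)^{1/m}\ge1 .
\label{eq:lambda}
\end{equation}
We have $\lambda_0=1$, and the ratios $\lambda_p/\lambda_{p-1}$ are non-increasing. The number $\log\lambda_1$ is the algebraic entropy \cite{BV}. The same limits are defined for rational self-maps of any projective variety.

A \emph{factor} of $F$ is a rational self-map $\Phi$ of a smooth projective variety $Y$ of positive dimension, together with a dominant rational map $\pi$ to $Y$ such that $\pi\circ F=\Phi\circ\pi$. It is \emph{slow} if $\lambda_1(\Phi)=1$. A rational conserved quantity, a driving rotation and a linear trend are examples. Below, $C$ and $c$ denote positive constants that depend only on $F,h,d,\tau$.

\begin{theorem}\label{th:one}
(a) If $F$ has no slow factor, then $N(k,s)\le Ck^{C}\log s$.

(b) If $F$ has a slow factor and the series is observable, then $N(1,s)\ge s^{c}$ for all large $s$.
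\end{theorem}

\begin{theorem}\label{th:two}
(a) If one of $\lambda_0,\dots,\lambda_n$ is strictly larger than all the others, then $N(k,s)\le Ck\log s$.

(b) For every observable series, $N(k,s)\ge ck\log(s/k)$ whenever $s\ge Ck$.
\end{theorem}

Maps satisfying the hypothesis of Theorem~\ref{th:two}(a) are called cohomologically hyperbolic. For them the two bounds match when $k\le s^{1-\epsilon}$, for any fixed $\epsilon>0$.

We use two known facts about factors.
\begin{enumerate}
\item The ratios $\lambda_p(\Phi)/\lambda_{p-1}(\Phi)$, $1\le p\le\dim Y$, occur, with multiplicity, among the $n$ ratios of $F$. This follows from the formula $\lambda_p(F)=\max_j\lambda_j(\Phi)\lambda_{p-j}(F|\pi)$ of Dinh and Nguy\^en \cite{DN}, in which both sequences on the right are log-concave.
\item If $\lambda_1(\Phi)=1$, then $\deg_1\Phi^m$ grows at most polynomially (Hu \cite{Hu}). This is needed only to get a power of $s$ in Theorem~\ref{th:one}(b).
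\end{enumerate}
For a non-constant complex rational function $\varphi$ of the state, put
\begin{equation}
\rho(\varphi)=\limsup_m\,[\deg(\varphi\circ F^m)]^{1/m},\qquad \mu=\inf_\varphi\rho(\varphi).
\end{equation}

\begin{lemma}\label{lem:mu}
If $F$ has no slow factor, then $\mu>1$. If it has one, then $\deg(\varphi\circ F^m)$ is polynomially bounded for some non-constant $\varphi$ with real coefficients in $\K$.
\end{lemma}

\begin{pf}
Take a factor of dimension $n'$, embedded in a projective space. We first show that $\deg(\Phi^m\circ\pi)$ and $\deg_1\Phi^m$ agree up to bounded factors. Restrict $\pi$ to a very general $n'$-plane. This preserves the former degrees and makes $\pi$ generically finite. On a resolution, the hyperplane classes $H$ of the plane and $H'$ of $Y$ are nef and big. Hence $bH-H'$ and $bH'-H$ are effective for some $b$. If $A$ is the nef class obtained by pulling back a hyperplane through $\Phi^m\circ\pi$, then $A\cdot H^{n'-1}$ and $A\cdot H'^{\,n'-1}$ agree within a factor $b^{n'-1}$. The first is $\deg(\Phi^m\circ\pi)$, and the second is a fixed multiple of $\deg_1\Phi^m$.

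Given $\varphi$, the functions $\varphi\circ F^j$ generate a subfield of $\C(x)$. It is finitely generated and defines a factor. The comparison gives $\rho(\varphi)=\lambda_1(\Phi)$. By fact 1 this takes finitely many values, which proves the first claim.

For a slow factor, the comparison and fact 2 give a complex $\varphi$ of polynomial growth. Specialize its coefficients at a general $\K$-point of the $\K$-algebra they generate. The function stays non-constant, and no degree $\deg(\varphi\circ F^m)$ increases. Its real or imaginary part is the required function.
\end{pf}

\section{Length of fit for time series of known systems}

\subsection{Time Series of Logistic and H\'enon Maps}

The Logistic map $L(x)=rx(1-x)$ has $(\lambda_0,\lambda_1)=(1,2)$ for every $r\neq0$. The H\'enon recurrence $X_t=1-aX_{t-1}^2+bX_{t-2}$, with $ab\ne0$, has degrees $(1,2,1)$. Both series are observable with $\tau=1$ and $d=n$. By Theorem~\ref{th:two},
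\begin{equation}
N(k,s)=\Theta(k\log s)\qquad(k\le s^{1-\epsilon},\ s\to\infty).
\end{equation}
The same holds for every observable series from a one-dimensional map of degree at least 2, or from a planar map with $\lambda_1\neq\lambda_2$. The real orbit need not be chaotic.

The origin of the logarithm can be seen in the wrong model
\begin{equation}
X_t=L(X_{t-1})+\prod_{j=0}^{\ell-1}\bigl[L^j(X_{t-1})-\theta\bigr].
\end{equation}
With $\theta=X_{\ell-1}$ it fits $X_1,\dots,X_\ell$. One constant absorbs $\ell$ data points, at a size exponential in $\ell$.

\subsection{Time Series of R\"ossler system}

The series in \cite{AP} uses every 50th iterate of
\begin{equation}
x'=x-\delta(y+z),\qquad y'=y+\delta(x+ay),\qquad z'=z+\delta(b+xz-cz).
\end{equation}
We show that this map $F$ has no slow factor when $a,\delta>0$, for any parameters $b,c$. Since $\mu(F^{50})=\mu(F)^{50}$, Lemma~\ref{lem:mu} then shows that Theorem~\ref{th:one}(a) applies to the sampled series.

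The linear forms $x',y'$ vanish on the vector $v$ with
\[
v_x=1,\qquad v_y=-\frac{\delta}{1+a\delta},\qquad v_z=\frac1\delta+\frac{\delta}{1+a\delta}.
\]
Along every line parallel to $v$, $z'$ is quadratic with leading coefficient $\delta v_xv_z\ne0$. So $F$ has finite fibers and $\lambda_3=2$. The degrees of the iterates are bounded by Fibonacci numbers, so $\lambda_1<2$. The three ratios are at most $\lambda_1$ and have product 2, so at most one of them equals 1.

All the ratios of a slow factor equal 1. By fact 1 such a factor lives on a curve, which is rational by L\"uroth's theorem. It is therefore a M\"obius map, and is conjugate to $u\mapsto\alpha u$ or $u\mapsto u+1$. Write $\pi$ as a quotient of coprime polynomials. They remain coprime after composition with $F$, because the fibers are finite. Hence $F$ multiplies the denominator by a constant. Taking the denominator if it is non-constant, and the numerator otherwise, we get a polynomial $P$ of degree $m\geq1$ with
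\begin{equation}
P\circ F=\alpha P+\beta,\qquad\alpha\ne0 .
\end{equation}

Let $P_0$ be the top homogeneous part of $P$. Let $P_1$ be its top part when $x,y,z$ have weights $1,1,2$. As $x',y',xz$ are algebraically independent, comparison of top terms shows that $P_1$ has weight $m$ and
\begin{equation}
P_1(x',y',\delta xz)=\alpha P_0 .
\label{eq:top}
\end{equation}
A monomial of degree $m$ that contains $z$ has weight above $m$. Thus $P_0$ is free of $z$, and it is the $z$-free part of $P_1$.

The left side of Eq.~(\ref{eq:top}) is unchanged when $(x,y,z)$ is shifted by $-(x/v_x+z/v_z)v$. Since $z$ is arbitrary, $P_0(x,y)$ is constant along $(v_x,v_y)$. So $P_0=\omega\,y'^{\,m}$ with $\omega\ne0$, and Eq.~(\ref{eq:top}) gives $P_1=\alpha\omega\,y^m$. It follows that $y'^{\,m}=\alpha y^m$, which is false because $\delta\ne0$.

\section{Analysis of time series of general systems}

\subsection{Wrong Formulas with Long Fits}

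Let $\xi$ be the formula for $x_{t-d\tau}$ given by observability. Then $f_0=h(F^{d\tau}\xi)$ is exact. For a non-constant $\varphi$ with real coefficients in $\K$, put
\begin{equation}
f=f_0+\prod_{i=1}^k\prod_{j=0}^{\ell-1}\bigl[\varphi(F^j\xi)-\theta_i\bigr],
\qquad\theta_i=\varphi(x_{i\ell-1}).
\end{equation}
Some bracket vanishes at each of the states $x_0,\dots,x_{k\ell-1}$, but no bracket vanishes identically. So $f$ fits $k\ell$ consecutive values and is not exact.

A rational function of degree $q$ has a formula of size $O(q^{n+1})$. If $\varphi$ is a coordinate, then $\deg(\varphi\circ F^j)\le\nu^j$, and $f$ has size at most $kC^\ell$. This proves Theorem~\ref{th:two}(b). If $\varphi$ is the function of Lemma~\ref{lem:mu} and $k=1$, the size is at most $C\ell^C$. This proves Theorem~\ref{th:one}(b).

\subsection{Reduction to a Count of Functions}

Evaluating a tree without cancellation writes $f$ in Pad\'e form $P/Q$. The degrees in the lags and $\theta$ are at most $s$, and $Q\neq0$ wherever the tree is defined. Express $X_tQ-P$ through $x=x_{t-d\tau}$. Multiply it by $h_0^{s+1}$, where $h_0$ is a common denominator of $h,h\circ F,\dots,h\circ F^{d\tau}$. The result is a polynomial $G_\theta(x)$ over $\K$, of degree at most $D=Cs$ in $x$ and in $\theta$.

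A fit at time $t$ gives $G_\theta(x_{t-d\tau})=0$. If in addition $G_\theta\equiv0$, the formula is exact. Let $\mathcal G$ be the closure of $\{\omega G_\theta:\omega\in\C,\ \theta\in\C^k\}$. To obtain $N(k,s)\le N$ it suffices to show that
\begin{equation}
\text{no non-zero }G\in\mathcal G\text{ vanishes at all of }x,Fx,\dots,F^{N-1}x\text{ for a generic }x.
\label{eq:goal}
\end{equation}
The next lemma eliminates $\theta$. Counting dimensions in this way goes back to work on test sequences such as \cite{HS}.

\begin{lemma}\label{lem:count}
Let $V'\subset V$ be finite-dimensional spaces of rational functions with bases over $\K$. Suppose that $(G\circ F^\ell)V'\subset V$ for all polynomials $G$ of degree at most $D$, and put $r=\dim V-\dim V'$. Let $\Pi$ be the span of the products $\prod_{j=1}^m v_j\circ F^{t_j}$ with $v_j\in V$. If a non-zero $G\in\mathcal G$ vanishes at all the points $F^{\ell+t_j}x$ for a generic $x$, then
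\begin{equation}
\dim\Pi\le r^m\,(mD\dim V+1)^k .
\label{eq:count}
\end{equation}
\end{lemma}

\begin{pf}
For $G\ne0$ let $U_G\subset V^*$ be the annihilator of $(G\circ F^\ell)V'$. It always has dimension $r$, so it depends continuously on $G$. By Cramer's rule, for $\theta$ in a dense open set, $U_{G_\theta}$ has a basis $u_1(\theta),\dots,u_r(\theta)$ whose entries are polynomials over $\K$ of degree at most $D\dim V$.

Expand each tensor $u_{i_1}\otimes\dots\otimes u_{i_m}$ in monomials of $\theta$. The coefficients span a space $\mathcal U$ that is defined over $\K$ and has dimension at most the right side of Eq.~(\ref{eq:count}). By continuity, $U_G^{\otimes m}\subset\mathcal U$ for every non-zero $G\in\mathcal G$.

By hypothesis, evaluation at each $F^{t_j}x$ belongs to $U_G$. Hence any element of $V^{\otimes m}$ that is annihilated by $\mathcal U$ gives a function in $\Pi$ that vanishes at $x$. These elements have a basis over $\K$, and a function over $\K$ that vanishes at a generic point is zero. Therefore $\dim\Pi\le\dim\mathcal U$.
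\end{pf}

\subsection{Systems with a Dominant Degree}

We prove Theorem~\ref{th:two}(a). Let $\lambda=\lambda_{p_*}$ be the largest dynamical degree and $\lambda e^{-\eta}$ the second largest, so that $\eta>0$. We cut the orbit into $m$ blocks of length $2\ell$, and put
\[
N=2\ell m,\qquad t_j=2\ell(j-1),\qquad T=n\nu N,\qquad J=\lfloor e^{\eta\ell/n}/D\rfloor .
\]
Let $V_i$ be spanned by the products of a polynomial of degree at most $T$ in $(x,Fx,\dots,F^{2\ell}x)$ with a polynomial of degree at most $iD$ in $F^\ell x$. We apply Lemma~\ref{lem:count} with $V'=V_i$ and $V=V_{i+1}$, choosing $i<J$ so that
\begin{equation}
r\le(\dim V_J)/J .
\label{eq:r}
\end{equation}

\emph{Lower bound for $\dim\Pi$.} Regard $x_0,\dots,x_N$ as complex unknowns. Impose the $nN$ equations $x_{t+1}=F(x_t)$ with denominators cleared. They have degree at most $\nu+1$. Add $n-p_*$ general affine equations on $x_0$ and $p_*$ on $x_N$. By Bertini's theorem and Eq.~(\ref{eq:lambda}), this square system has at least $\lambda^N$ non-degenerate solutions that are true orbit segments.

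We separate them with the classical B\'ezoutian determinant (cf.\ \cite{CP}). For one such solution $z$, write the equations as $\sum_b g_{ab}(y)(y_b-z_b)=0$, where $g_{ab}$ has degree less than that of equation $a$. The polynomial $\det(g_{ab})$ has degree at most $T$. It equals the non-zero Jacobian at $z$, and it vanishes at every other solution. Since $\Pi$ contains all polynomials of degree at most $T$ in $(x,\dots,F^Nx)$,
\begin{equation}
\dim\Pi\ge\lambda^N .
\label{eq:lower}
\end{equation}

\emph{Upper bound for $\dim V_J$.} Let $\Gamma_\ell\subset(\PP^n)^{2\ell+1}$ be the closure of the set of orbit segments $(x,\dots,F^{2\ell}x)$. Let $H_i$ be the hyperplane class at time $i$. We need the following standard estimate (cf.\ \cite{RS}, \cite{DS}). For $0=i_0\le i_1\le\dots\le i_n\le2\ell$,
\begin{equation}
H_{i_1}\cdots H_{i_n}\cdot\Gamma_\ell\le\prod_{a=1}^n\deg_{n-a+1}F^{\,i_a-i_{a-1}} .
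\label{eq:mixed}
\end{equation}
To see this, let $W$ have codimension $p$, and take its preimage in the open set where $F^j$ is defined and locally invertible. The points of this preimage on a general $p$-plane $\Lambda$ give isolated intersections of the graph of $F^j$ with $\Lambda\times W$. In $\PP^n\times\PP^n$ their number is at most the intersection number $\deg_pF^j\cdot\deg W$ (\cite{Fulton}, Sec.~12.2). Now start from a general hyperplane at time $i_n$, pull it back to time $i_{n-1}$, cut with a general hyperplane, and continue to time 0. This gives Eq.~(\ref{eq:mixed}).

Put $\varepsilon=\eta/(8n)$, so that $\deg_pF^j\le C(\lambda_pe^\varepsilon)^j$. The right side of Eq.~(\ref{eq:mixed}) is at most
\[
Ce^{2\varepsilon\ell}\prod_{u=1}^{2\ell}\lambda_{p(u)}\le Ce^{2\varepsilon\ell}\lambda^{2\ell},
\qquad p(u)=\#\{a:i_a\ge u\}.
\]
If some $i_a$ equals $\ell$, the non-increasing function $p(u)$ drops at the middle of the block. It then avoids $p_*$ on one whole half, and the bound improves by a factor $e^{-\eta\ell}$.

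An irreducible $n$-dimensional projective variety of degree $\Delta$ carries at most $\Delta+n$ independent linear forms. Apply this to the Segre--Veronese embedding of $\Gamma_\ell$ given by $T\sum_iH_i+JDH_\ell$. Every term in the $n$th power of this class that involves $JDH_\ell$ gains the factor $e^{-\eta\ell}$, and $(JD)^n\le e^{\eta\ell}$. Hence
\begin{equation}
\dim V_J\le n+\Bigl(T\sum_iH_i+JDH_\ell\Bigr)^n\cdot\Gamma_\ell
\le C(m\ell^2)^n\,e^{\eta\ell/(4n)}\lambda^{2\ell}.
\label{eq:upper}
\end{equation}

\emph{Choice of parameters.} Take $m=C_1k$, with an integer $C_1>2n(2\log\lambda+\eta)/\eta$. Then take $\ell=\lceil C_2\log s\rceil$. Since $m$ and $D$ are $O(s)$, for large $C_2$ we have $J\geq1$, and Eqs.~(\ref{eq:r}) and (\ref{eq:upper}) give
\[
r\le e^{-\eta\ell/(2n)}\lambda^{2\ell},\qquad mD\dim V+1\le(\lambda^2e^\eta)^\ell .
\]
The right side of Eq.~(\ref{eq:count}) is then at most
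\[
\lambda^N\exp\bigl\{\ell k\,[2\log\lambda+\eta-C_1\eta/(2n)]\bigr\}<\lambda^N .
\]
By Eq.~(\ref{eq:lower}), the inequality (\ref{eq:count}) fails. So (\ref{eq:goal}) holds with $N=O(k\log s)$, and Theorem~\ref{th:two}(a) is proved.

\subsection{Systems without a Slow Factor}

If several dynamical degrees tie for the maximum, there is no gain at the middle of a block. We use instead the following theorem, which says that distant states satisfy no relation of low degree. It is proved in the Appendix.

\begin{theorem}\label{th:rel}
Suppose $\mu>1$. If a non-zero polynomial $A(x,y)$ of degree at most $q$ satisfies $A(x,F^gx)\equiv0$, then $g\le C\log(2q)$.
\end{theorem}

Let $\mathcal P_q$ be the space of polynomials in $x$ of degree at most $q$, where $q\ge2$. Call the times $t_1,\dots,t_m$ \emph{$q$-independent} if the linear map $v_1\otimes\dots\otimes v_m\mapsto\prod_jv_j\circ F^{t_j}$ is injective on $\mathcal P_q^{\otimes m}$.

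By Lemma~\ref{lem:mu} and Theorem~\ref{th:rel}, the times $0,g$ are $q$-independent for some $g\le C\log q$. After multiplication by a fixed common denominator, the products $v_1\cdot(v_2\circ F^g)$ lie in $\mathcal P_{q'}$, where $q'=q(1+\nu^g)\le q^{C_3}$ and $C_3\geq2$. A tensor product of injective maps is injective. So if the times $t_j$ are $q'$-independent, the doubled list $t_j,\,t_j+g$ is $q$-independent. By induction there are $2^i$ times that are $q$-independent and lie in $[0,\,CC_3^{\,i}\log q]$.

Choose $m=2^i$ with $(2n+1)k<m\le2(2n+1)k$. Put $b=2nmD^2$ and $q=nDb$. Use these times in Lemma~\ref{lem:count}, with $\ell=0$, $V=\mathcal P_q$ and $V'=\mathcal P_{q-D}$. We have
\[
\frac{\dim V'}{\dim V}=\prod_{a=1}^n\Bigl(1-\frac D{q+a}\Bigr)\ge1-\frac1b,
\qquad \dim V\le(q+1)^n\le b^{2n}.
\]
Thus $\dim V\geq br$ and $mD\dim V+1\le b^{2n+1}$. It follows that
\[
\dim\Pi=(\dim V)^m\ge r^mb^m>r^m(mD\dim V+1)^k .
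\]
Again Eq.~(\ref{eq:count}) fails. So (\ref{eq:goal}) holds with $N\le Ck^C\log s$, and Theorem~\ref{th:one}(a) is proved.

\subsection{Approximate Fits and Dynamic Prediction}

Statement (\ref{eq:goal}) concerns the closed cone $\mathcal G$, so it is stable. Fix a tree, a generic $x_0$, a length $N$ as above, and a compact set $\mathcal A$ containing the fitted states. The unit sphere of $\mathcal G$ is compact. Hence there is a finite $\kappa$ such that, for all $\theta$,
\begin{equation}
\max_{\mathcal A}|G_\theta|\le\kappa\max_{t<N}|G_\theta(x_t)| .
\end{equation}
The one-step error is $G_\theta/(h_0^{s+1}Q)$. Suppose that this denominator has no zero on $\mathcal A$, and that its modulus varies there by at most a factor $\beta$. If the sum of squared errors of the fit is $\bigtriangleup^2$, then the one-step error is at most $\kappa\beta\bigtriangleup$ on all of $\mathcal A$.

Suppose further that $\tau=1$ and the state is the vector of lags. Let $\mathcal A$ contain the $\epsilon$-neighborhood of the orbit, and let $F$ have Lipschitz constant $\Lambda>1$ on $\mathcal A$. The errors $e_j$ of the dynamic prediction obey $e_0=0$ and $e_{j+1}\le\Lambda e_j+\kappa\beta\bigtriangleup$. Therefore
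\begin{equation}
e_j\le\kappa\beta\bigtriangleup\,\frac{\Lambda^j-1}{\Lambda-1}
\end{equation}
for as long as the right side stays below $\epsilon$. This holds from any starting time, however far from the fitted data.

\section{Concluding remarks}

The agreement between fitted and unfitted data reported in \cite{AP} has an exact counterpart for rational systems. Without a slow factor, a fit of length logarithmic in the size of the formula certifies it. With an observable slow factor, a single constant can absorb a power of the size.

The parsimony correction used in \cite{AP} counts only occurrences of lagged variables. Theorem~\ref{th:two} shows that when constants are tuned freely, each should be charged about $\log s$ data points. The upper bounds use the tree only through its degree. They therefore hold for any rational model over $\K$ with $k\le s$ parameters and degree at most $s$.

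The results concern noise-free series and almost every initial condition. They say nothing about a prescribed rational initial condition, about the plasma and financial series of \cite{AP}, or about the time GP needs to find a formula. We have not estimated $\kappa$. It remains open whether the dependence on $k$ in Theorem~\ref{th:one}(a) is always linear.

\appendix*
\section{Relations between distant states}

Here we prove Theorem~\ref{th:rel}. We may assume that $g\geq1$. We may also take $A$ to have coefficients in $\K$, because the condition on $A$ is linear over $\K$.

The jet argument in part 3 is due to Pillay and Ziegler \cite{PZ}. The existence of a common algebraic quantity, as in part 4, is a known consequence of their canonical base property \cite{Chatzidakis}. We give full proofs because we need degree bounds. Part 5 plays the role of Katznelson's lemma for toral automorphisms \cite{Katznelson}.

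\subsection{Degrees of tuples}

All fields below are countable extensions of $\K$. For a finite tuple $u$, let $\acl(u)$ be the algebraic closure of $\K(u)$. We write $\td$ for transcendence degree, and independence means algebraic independence. The \emph{locus} of $u$ over a field is the smallest algebraic set over that field that contains $u$. Let $[u]$ be the degree of the locus over $\K$.

Linear projections do not increase degree, so $[v]\le[u,v]$. Moreover,
\begin{equation}
[u,v,w]\le[u,v]\,[u,w]\quad\text{if $v$ and $w$ are independent over $u$.}
\label{eq:bez}
\end{equation}
Indeed, consider the intersection of the cylinders over the loci of $(u,v)$ and $(u,w)$. Any point of it that specializes to $(u,v,w)$ has transcendence degree at most $\td(u)+\td(v/u)+\td(w/u)=\td(u,v,w)$. So the locus of $(u,v,w)$ is a component of the intersection, and B\'ezout's inequality \cite{Heintz} applies.

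In particular, Eq.~(\ref{eq:bez}) holds whenever $v$ is algebraic over $u$. For generic $x$, the tuples $x$ and $F(x)$ are algebraic over each other. We put $\gamma=[x,F(x)]$.

\subsection{An invariant relation}

Let $\Gamma$ be the graph of $F^g$. Let $R$ be an irreducible component of $\{A=0\}$ that contains $\Gamma$. If $(a,b)$ is a generic point of $R$, then $a$ and $b$ are generic states. The locus $R'$ of $(Fa,Fb)$ has the same dimension as $R$ and contains $\Gamma$. By Eq.~(\ref{eq:bez}), $\deg R'\le\gamma^2\deg R$.

If $R'\ne R$, replace $R$ by a component of $R\cap R'$ that contains $\Gamma$. The dimension drops, and the new degree is at most $\gamma^2(\deg R)^2$. After fewer than $n$ steps we have a proper irreducible $R\supset\Gamma$ with $R'=R$ and
\begin{equation}
\deg R\le B:=(\gamma^2q)^{2^n}.
\label{eq:B}
\end{equation}
As $R'=R$, the substitution $(a,b)\mapsto(Fa,Fb)$ extends to an automorphism of $\acl(a,b)$ over $\K$.

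\subsection{Preservation of independence}

Let $\sigma$ be an automorphism over $\K$ of an algebraically closed field $\Omega$. A superscript $\sigma$ denotes its action on coefficients. A \emph{solution} is a state $a\in\Omega^n$, generic over $\K$, with $\sigma a=F(a)$. A subfield $E$ is \emph{stable} if it is algebraically closed and $\sigma E=E$. For a solution $a$, the field $\acl(a)$ is stable.

\begin{lemma}\label{lem:fixed}
If a solution $a$ is generic over a stable field $E$, and $z$ is a finite tuple fixed by $\sigma$, then $a$ is generic over $E(z)$.
\end{lemma}

\begin{pf}
The algebraic closure of $E(z)$ is stable, so it suffices to treat one element $z$. If the claim fails, then $z\notin E$ and $z$ is algebraic over $E(a)$. Applying $\sigma$ to its monic minimal polynomial gives a monic polynomial over $E(a)$ of the same degree that vanishes at $z$. So the coefficients are fixed by $\sigma$.

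One of them is $\psi(a)$ with $\psi\in E(x)$ non-constant. Then $\psi^\sigma\circ F=\psi$, and $\psi\circ F^m=\psi^{\sigma^{-m}}$ has degree independent of $m$. Embedding $E$ in $\C$ over $\K$ contradicts $\mu>1$.
\end{pf}

\begin{lemma}\label{lem:jet}
Let $W$ be the locus of a solution $a$ over a stable field $E$. Let $L$ be the smallest field of definition of $W$ containing $\K$. Any solution $a'$ that is generic over $\acl(a)$ is generic over $L$.
\end{lemma}

\begin{pf}
Let $I\subset\Omega[x]$ be the prime ideal of $W$, generated in degrees at most $q_0$. Let $\mathfrak m$ be the ideal of the point $a$. By Krull's intersection theorem there is a $j$ such that a polynomial of degree at most $q_0$ lies in $I$ if and only if it lies in $I+\mathfrak m^j$. Let $\mathcal J$ be the image of $I$ in $\Omega[x]/\mathfrak m^j$, written in the basis of monomials in $x-a$. Then $W$ is defined over any field over which both $a$ and $\mathcal J$ are defined.

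The map $P\mapsto P^\sigma\circ F$ acts on $\Omega[x]/\mathfrak m^j$ as $v\mapsto S\sigma(v)$. The matrix $S$ has entries in $\K(a)$, and it is invertible because $F$ is locally invertible at $a$. If $P\in E[x]$ vanishes at $a$, so does $P^\sigma\circ F\in E(x)$. Such polynomials span $I$, so $S\sigma(\mathcal J)\subset\mathcal J$. Equality holds by dimension.

Adjoin to $\Omega$ a square matrix $M$ of new indeterminates, set $\sigma M=S^{-1}M$, and extend $\sigma$ to the algebraic closure. The subspace $M^{-1}\mathcal J$ is $\sigma$-invariant. Hence the entries $z$ of its reduced echelon basis are fixed by $\sigma$, and $L\subset\K(a,M,z)$. The solution $a'$ is generic over the stable field $\acl(a,M)$. By Lemma~\ref{lem:fixed} it is generic over $\K(a,M,z)$.
\end{pf}

\subsection{A common quantity of low degree}

Let $(a_0,a_1)$ be a generic point of $R$, with the automorphism of part 2. We construct solutions $a_2,\dots,a_n$ and write $E_j=\acl(a_j)$. The point $a_{j+1}$ is to have the same locus over $E_j$ as $a_{j-1}$, and to be independent of $a_0,\dots,a_{j-1}$ over $E_j$. To obtain it, tensor the field built so far with a copy of $\acl(a_{j-1},a_j)$ over $E_j$. The product is a domain because $E_j$ is algebraically closed. Then $\sigma\otimes\sigma$ extends to the algebraic closure of its fraction field.

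Each pair $a_j,a_{j+1}$ is a generic point of $R$ in one of its two orders. By Eq.~(\ref{eq:bez}), $[a_0,a_j]\le B^n$. Let $Z_j$ be the locus of $a_0$ over $E_j$. It is irreducible. By independence it is also the locus of $a_0$ over $E_jE_{j+1}$, so
\[
Z_0\subset Z_1\subset\dots\subset Z_n .
\]

We claim that no $Z_j$ is the whole space. This holds for $j\le1$ because $R$ is proper. Suppose that $j\ge2$ and $a_0$ is generic over $E_j$. Let $W$ be the common locus of $a_j$ and $a_{j-2}$ over $E_{j-1}$, with field of definition $L\subset E_{j-1}$. By Lemma~\ref{lem:jet}, $a_0$ is generic over $L$. The construction gives
\[
\td(a_0,a_{j-2}/E_{j-1})=\dim W+\td(a_0/E_{j-2})\ge\td(a_0,a_{j-2}/L).
\]
So $a_0$ is independent of $E_{j-1}$ over $L$, and hence is generic over $E_{j-1}$. Descending to $j=1$ gives a contradiction, which proves the claim.

The $n+1$ varieties $Z_j$ thus have dimensions below $n$. Hence $Z_j=Z_{j+1}=:Z$ for some $j$. Since $Z$ is proper and contains $a_0$, it is not defined over $\K$, and its $\K$-points are not dense in it. For $i=j,j+1$ let $R_i$ be the locus of $(a_0,a_i)$ over $\K$. Then $Z$ is a component of the fiber of $R_i$ over $a_i$.

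Choose $\dim Z$ coordinates that are independent on $Z$. The points of $Z$ at which these coordinates lie in $\K$ are dense. So there are a point $w\in Z\setminus\K^n$ and an affine subspace $\Lambda$ over $\K$, obtained by fixing these coordinates, such that $w$ is isolated in the intersection of $\Lambda$ with each of the two fibers. Then $w$ is algebraic over $a_i$. The locus of $(w,a_i)$ is a component of the section of $R_i$ by the linear equations of $\Lambda$, and so $[w,a_i]\le B^n$.

Take a coordinate of $w$ outside $\K$. It is a common root of $P_1(\cdot,a)$ and $P_2(\cdot,b)$, where $(a,b)$ is a generic point of $R$ and $P_1,P_2$ are irreducible polynomials over $\K$ of degree at most $B^n$. Their resultant vanishes on $R$, and hence on $\Gamma$. For generic $x$, the polynomials $P_1(\cdot,x)$ and $P_2(\cdot,F^gx)$ have non-zero leading coefficients. They therefore share a root $t\in\acl(x)$. This root is not in $\K$, since otherwise $P_1$, being irreducible, would have it as its only root. Thus
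\begin{equation}
t\in\acl(x)\setminus\K,\qquad[t,x]\le B^n,\qquad[t,F^gx]\le B^n .
\label{eq:t}
\end{equation}

\subsection{Growth of the common quantity}

Extend $x\mapsto F(x)$ to an automorphism $\sigma$ of $\acl(x)$. It preserves the degrees of tuples. Let $u=(t,\sigma t,\dots,\sigma^{l-1}t)$ be the longest such tuple that is independent, so that $1\le l\le n$. Then $\sigma^lt\in\acl(u)$, and all the tuples $\sigma^mu$ have the same algebraic closure.

For $j<l$, Eqs.~(\ref{eq:bez}) and (\ref{eq:t}), applied through the intermediate state $\sigma^{g+j}x$, give
\[
[\sigma^jt,\sigma^gx]\le(B\gamma)^n,\qquad[\sigma^{g+j}t,\sigma^gx]\le(B\gamma)^n .
\]
Hence $[u,\sigma^gu]\le B_1:=(B\gamma)^{2n^2}$. Repeated use of Eq.~(\ref{eq:bez}) gives $[u,\sigma^{ig}u]\le B_1^{\,i}$. Therefore
\begin{equation}
[\sigma^mt,x]\le C'B_1^{\,m/g},
\label{eq:growth}
\end{equation}
where $C'$ does not depend on $m$.

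Let $p_m$ be the monic minimal polynomial of $\sigma^mt$ over $\K(x)$. It is obtained by dividing the irreducible equation of the locus of $(\sigma^mt,x)$ by its leading coefficient. So its coefficients have degree at most $[\sigma^mt,x]$. Since $p_{m+1}$ divides $p_m^\sigma$, the degrees of the $p_m$ are non-increasing, and $p_{m+1}=p_m^\sigma$ from some index $m_0$ on.

As $t\notin\K$, some coefficient $\varphi$ of $p_{m_0}$ is non-constant. The function $\varphi\circ F^m$ is a coefficient of $p_{m_0+m}$. By Eq.~(\ref{eq:growth}), $\mu\le\rho(\varphi)\le B_1^{1/g}$. With Eq.~(\ref{eq:B}) this yields
\[
g\le\frac{2n^2\,[\,2^n\log(\gamma^2q)+\log\gamma\,]}{\log\mu},
\]
which proves Theorem~\ref{th:rel}.

\end{document}
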